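\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\so}{\mathcal{O}}
\newcommand{\sss}{\mathcal{S}}
\newcommand{\se}{\mathcal{E}}
\newcommand{\sh}{\mathcal{H}}
\newcommand{\sm}{\mathcal{M}}
\newcommand{\sn}{\mathcal{N}}
\newcommand{\sq}{\mathcal{Q}}
\newcommand{\eet}{\textup{\'et}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\synt}{\mathrm{syn}}
\newcommand{\crr}{\mathrm{cr}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Fil}{Fil}
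\DeclareMathOperator{\Syn}{Syn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title[Syntomic and motivic cohomology via residues]
{Syntomic cohomology and $p$-adic motivic cohomology via residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ertl and Nizio{\l} that compares, for all Tate twists, $p$-adic motivic cohomology with syntomic-\'etale cohomology in mixed characteristic. Both theories are cut out of $p$-adic nearby cycles by the vanishing of a residue, and it is enough to compare the two residues over a discretely valued field. The local computation is elementary, does not use the de Rham-Witt complex, and covers a horizontal divisor with no extra work.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $\Z/p^n(r)_{\M}$ be Bloch's cycle complex modulo $p^n$. On a smooth variety $Y$ its hypercohomology in degrees $q\leq r$ can be computed without cycles. In characteristic zero one has
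$$
H^q_{\M}(Y,\Z/p^n(r))\simeq H^q_{\eet}(Y,\Z/p^n(r)),\quad q\leq r.
$$
This is the Beilinson-Lichtenbaum Conjecture, now a consequence \cite{SV,GL2} of the norm residue theorem of Rost and Voevodsky \cite{Vo}. In characteristic $p$, Geisser and Levine \cite{GL} showed that the complex has a single cohomology sheaf, which sits in degree $r$ and consists of logarithmic forms.

This note gives a short proof of the mixed characteristic counterpart, which is due to Ertl and Nizio{\l} \cite{EN}. Let $\so_K$ be a complete discrete valuation ring of mixed characteristic $(0,p)$, with fraction field $K$, uniformizer $\varpi$, perfect residue field $k$, and absolute ramification index $e$. Let $X$ be a semistable scheme over $\so_K$ whose special fiber $X_0$ is smooth. In other words, $X$ is smooth over $\so_K$ and carries the log-structure of a strict relative normal crossing divisor $D$, possibly empty. Put $X_{\rm tr}=X\setminus D$ and name the immersions
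$$
i:X_0\to X,\qquad j':X_{\rm tr}\to X,\qquad j:X_{{\rm tr},K}\to X .
$$
Let $\sss'_n(r)$ and $\se'_n(r)$ be the syntomic and syntomic-\'etale complexes of Fontaine-Messing. With rational coefficients the result reads as follows.\footnote{Rational cohomology is obtained by taking the homotopy limit over $n$ and then tensoring with $\Q$.}

\begin{corollary}\label{rational}
For $q\leq r$ there is a natural isomorphism
$$
H^q_{\M}(X_{\rm tr},\Q_p(r))\stackrel{\sim}{\to}H^q_{\eet}(X,\se(r))_{\Q}.
$$
For proper $X$ the target equals $H^q_{\eet}(X,\sss(r))_{\Q}$.
\end{corollary}

It comes from a statement about sheaves. Let $\varepsilon$ be the projection from the \'etale to the Nisnevich site, and let the subscript $\Nis$ on a complex stand for $\tau_{\leq r}\R\varepsilon_*$. The period map and the \'etale cycle class map have a common target:
$$
\se'_n(r)_{\Nis}\xrightarrow{\ \alpha\ }\sn:=\tau_{\leq r}\R\varepsilon_*\R j_*\Z/p^n(r)
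\xleftarrow{\ \cl^{\eet}_r\ }\R j'_*\Z/p^n(r)_{\M}.
$$
Let $c_0=c_0(e,p,r)$ be the constant in the theorem of Colmez-Nizio{\l} on nearby cycles (Theorem~\ref{CN}).

\begin{theorem}[{cf.\ \cite[Theorem 1.2]{EN}}]\label{main}
Let $r\geq 0$ and $n\geq 1$.
\begin{enumerate}
\item In the derived categories of Nisnevich sheaves on $X$ and on $X_0$ there are natural morphisms
$$
\cl^{\synt}_r:\R j'_*\Z/p^n(r)_{\M}\to\se'_n(r)_{\Nis},\qquad
\cl^{\synt}_r:i^*\R j'_*\Z/p^n(r)_{\M}\to\sss'_n(r)_{\Nis}.
$$
They are $p^{N_1}$-quasi-isomorphisms and satisfy $\alpha\circ\cl^{\synt}_r=p^{N_2}\cl^{\eet}_r$, where $N_1$ and $N_2$ depend only on $e$, $p$ and $r$.
\item Up to a power of $p$, the first of them is inverse to the unique morphism
$$
\rho:\se'_n(r)_{\Nis}\to\R j'_*\Z/p^n(r)_{\M}\quad\text{such that}\quad \cl^{\eet}_r\circ\rho=p^{4c_0}\alpha,
$$
and the second is inverse to $i^*\rho$. The morphism $\rho$ is a $p^N$-quasi-isomorphism for $N=12c_0+6r$.
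\end{enumerate}
\end{theorem}

\begin{remark}
The cycle class map built in \cite[\S3.2]{EN} is a zigzag: a $p^N$-quasi-isomorphism going out of $\se'_n(r)_{\Nis}$ is formally inverted, and diagrams commute up to powers of $p$. In that sense our cycle class map is $\rho^{-1}$. Part (2) then gives the sharper estimate stated there: $N$ is linear in $r$ whenever $c_0$ is, in particular when $K$ has enough roots of unity. Part (1) replaces the zigzag by an actual morphism. This multiplies the exponent by a factor of order $r$, and we do not claim a linear bound for $N_1$.
\end{remark}

For $r\leq p-2$ and $D=\emptyset$ the comparison with syntomic cohomology is due to Geisser \cite[Theorem 1.3]{GD}. He matched the motivic localization triangle with a triangle of Kurihara \cite{Kur}; both end in $W_n\Omega^{r-1}_{X_0,\log}[-r]$. Ertl and Nizio{\l} extended Kurihara's triangle to all twists. Let $X^{\times}$ be $X$ with the special fiber added to its log-structure. By \cite{CN}, the syntomic complex of $X^\times$ computes nearby cycles, and the core of \cite{EN} is the identification of the cone of $\sss'_n(r)_X\to\sss'_n(r)_{X^\times}$ with $W_n\Omega^{r-1}_{X_0,\log}[-r]$. This goes through rings of analytic functions on a disk, the de Rham-Witt complex and its Artin-Schreier sequence, a globalization, and a section of the residue map. The horizontal divisor is then removed by a separate argument, and the two triangles are matched using the generation of the sheaves of nearby cycles by symbols.

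There is now also a prismatic approach. For $D=\emptyset$, the results of Bhatt-Mathew \cite[Theorem 1.8]{BM} and Geisser identify $\Z/p^n(r)_{\M}$ with the truncated prismatic syntomic complex, with no constants (see also \cite{BoK}). That complex is compared with the one of Fontaine-Messing, up to isogeny, in \cite[\S6]{AMMN}. This route trades \cite{CN} for absolute prismatic cohomology and topological cyclic homology. To reach Theorem~\ref{main} from those results one must still add the divisor and compare the period maps.

Our point is that the cone does not have to be identified. Let $R$ be a henselian local ring of $X$ at a point of $X_0$, let $R_0=R/\varpi$, and let $\kappa$ be the fraction field of $R_0$. Write $\sss_R$, $\sss^\times_R$, $\sm_R$ for the stalks of the two syntomic complexes and of the motivic complex. In degrees $q<r$ all three agree with $\sn_R$ up to bounded torsion. In degree $r$ we have a diagram
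$$
\xymatrix{
H^r(\sss_R)\ar[r] & H^r(\sss^\times_R)\ar[r]^-{\res}\ar[d]^{\alpha^\times} & H^{r-1}_n(R_0)\ar@{^{(}->}[r] & H^{r-1}_n(\kappa)\\
H^r(\sm_R)\ar[r] & H^r(\sn_R)\ar[rr]^-{\partial} & & K^M_{r-1}(\kappa)/p^n.\ar@{^{(}->}[u]_{\dlog}
}
$$
Here $H^*_n$ is the de Rham cohomology modulo $p^n$ of a lifting, and $\partial$ is the tame symbol. Up to bounded torsion, the groups on the left are the kernels of $\res$ and $\partial$. The rectangle can be tested over a field, hence on symbols, and it commutes up to powers of $p$. So the kernels agree. Since we only compare two subgroups of a stalk, the map $\res$ may depend on coordinates and its image is irrelevant.

The deep results that we quote are \cite[Theorem 1.1]{CN}, which concerns $X^\times$ only, and the standard theorems on motivic cohomology and Milnor $K$-theory listed in Section~\ref{sec3}. The proof in \cite{EN} rests on these as well. No result of \cite{EN} is used, but several ideas are borrowed. Comparing the two sides inside $\sn$ goes back to Geisser. The passage from $X$ to $X^\times$, the residue map, and its evaluation on symbols are taken from \cite{EN}. The operator $\psi$ below is the usual left inverse of Frobenius, used for instance in \cite{CN}. The groups $H^q_n$ are de Rham-Witt groups in the guise found by Katz and Illusie-Raynaud \cite{IR} (see \cite{HK} for log-schemes), so Lemma~\ref{dR} is a direct proof of facts familiar in that language. Our contribution is the reduction to kernels, together with the observation that Frobenius kills the unbounded torsion in the quotient of the two syntomic complexes. The latter makes the rings of analytic functions unnecessary.

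\subsubsection*{Notation and Conventions}
A map is a \emph{$p^N$-isomorphism} if $p^N$ kills its kernel and cokernel. A morphism in a derived category is a \emph{$p^N$-quasi-isomorphism} if it induces $p^N$-isomorphisms on cohomology. We write $[C\to C']$ for the mapping fiber, $W$ for $W(k)$, and $s$ for $r-1$. Forms and Milnor $K$-groups of negative degree are zero, and so are motivic complexes of negative weight. \emph{Natural} means compatible with change of $n$ and with pullback along flat morphisms of pairs $(X,D)$.

\section{Syntomic cohomology}
This section recalls definitions and known results; see \cite{FM} and \cite[\S\S2--3]{Ts}.

\subsection{Syntomic complexes}
For $Y=X$ or $X^\times$, the syntomic complex $\sss'_n(r)_Y$ is the complex of \'etale sheaves on $X_0$ given by
$$
V\mapsto\big[\R\Gamma_{\crr}(V_n,\mathcal{J}^{[r]})\xrightarrow{\,p^r-\varphi\,}\R\Gamma_{\crr}(V_n,\so)\big].
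$$
Here $V_n$ is the \'etale lifting of $V$ to $Y\otimes\Z/p^n$, and log-crystalline cohomology is taken over $W/p^n$. The morphism $X^\times\to X$ induces
$$
\iota:\sss'_n(r):=\sss'_n(r)_X\to\sss'_n(r)_{X^\times}.
$$

\subsubsection{Differential forms}\label{forms}
Every point of $X_0$ has an affine neighborhood in $X$ with \'etale coordinates $x_1,\dots,x_d$ in which $D$ is defined by $x_1\cdots x_d$ (some of the $x_l$ may be units). Fix such a chart. Let $R$ be an ind-\'etale algebra over it and let $R_0=R/\varpi$. Let $A$ be the $p$-adically complete $W[x_1,\dots,x_d]$-algebra that lifts $R_0$ and is ind-\'etale modulo each power of $p$. It is $p$-torsion free and functorial in $R_0$, and it has a Frobenius $\varphi$ with $\varphi(x_l)=x_l^p$. Let $\Omega^\bullet_A$ be its logarithmic de Rham complex, so that $\Omega^1_A$ is free on the $\dlog x_l$. By uniqueness of \'etale liftings, $R/p^n=A\otimes_W\so_K/p^n$.

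Let $E\in W[T]$ be the Eisenstein polynomial of $\varpi$, and let
$$
P=W[T][E^m/m!:m\geq 1]\subset W[1/p][T].
$$
The elements $T^lE^m/m!$, for $0\leq l<e$ and $m\geq 0$, form a $W$-basis of $P$. Those with $m\geq t$ span the ideal $\Fil^tP$. Since $E\equiv T^e$ modulo $p$, the elements $T^m/\lfloor m/e\rfloor!$ form another basis. Put $\varphi(T)=T^p$. The PD-envelope of the surjection $(A/p^n)[T]\to R/p^n$, $T\mapsto\varpi$, is $A\otimes_WP/p^n$. It serves for $X^\times$ too, once $T$ is added to the log-structure. Set
$$
\Omega^\bullet_P=\Omega^\bullet_A\otimes_W(P\to P\,dT)\ \subset\
\Omega^\bullet_{P^\times}=\Omega^\bullet_A\otimes_W(P\to P\dlog T).
$$
Define the subcomplexes $\Fil^r$ by replacing $P$ with $\Fil^{r-q}P$ in total degree $q$, and set
$$
\Syn(R)=[\Fil^r\Omega^\bullet_P\xrightarrow{p^r-\varphi}\Omega^\bullet_P]\ \subset\
\Syn^\times(R)=[\Fil^r\Omega^\bullet_{P^\times}\xrightarrow{p^r-\varphi}\Omega^\bullet_{P^\times}].
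$$
These complexes are $p$-torsion free. Modulo $p^n$ they compute the \'etale cohomology of $\Spec R_0$ with coefficients in $\sss'_n(r)_X$ and $\sss'_n(r)_{X^\times}$, and the inclusion induces $\iota$.

\subsubsection{Nearby cycles}
Let $a=\lfloor r/(p-1)\rfloor$. The Fontaine-Messing period map takes values in the twist $\Z/p^n(r)'$, the reduction of the lattice $(p^aa!)^{-1}\Z_p(r)$. We identify this lattice with $\Z_p(r)$ by rescaling, and write the period map of $X^\times$ as
$$
\alpha^\times:\sss'_n(r)_{X^\times}\to i^*\R j_*\Z/p^n(r).
$$

\begin{theorem}[{Colmez-Nizio{\l}, \cite[Theorem 1.1]{CN}}]\label{CN}
There is a constant $c_0=c_0(e,p,r)$, independent of $X$ and $n$, such that $\alpha^\times$ induces $p^{c_0}$-isomorphisms on the cohomology sheaves of degree $q\leq r$. If $K$ has enough roots of unity in the sense of \cite{CN}, one can take $c_0=N_0r+c_p$, where $N_0$ is universal and $c_p$ depends only on $p$ (and on the dimension if $p=2$).\footnote{The term $c_p$ is absent from the form of the theorem quoted in \cite{EN}; our bound $N=12c_0+6r$ applies to either form. Omitting the factor $a!$ from the lattice, as is done in \cite{CN}, changes $c_0$ by at most $r$.}
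\end{theorem}

\subsubsection{Symbols}\label{symbols}
Let $\overline R$ be a strict henselization of $X$ at a generic point of $X_0$, and let $\overline L$ be its fraction field. Products of first Chern classes define the symbol map \cite[\S2.2]{Ts}
$$
\sigma:(\overline L{}^*)^{\otimes r}\to H^r(\Syn^\times(\overline R)/p^n).
$$
The class $\sigma(f_1\otimes\dots\otimes f_r)$ is represented by a cocycle with first component $\dlog\tilde f_1\wedge\dots\wedge\dlog\tilde f_r$. Here $\tilde\varpi=T$, and for a unit $u$ of $\overline R$ the element $\tilde u\in A\otimes_WP/p^n$ is any lifting. If $h$ denotes the Galois symbol, then \cite[Proposition 3.2.4]{Ts} gives
\begin{equation}\label{lambda}
\alpha^\times\circ\sigma=\lambda h,\qquad \lambda=\pm p^r\cdot p^aa!.
\end{equation}
The factor $p^r$ comes from the use of $p^r-\varphi$ in place of $1-\varphi/p^r$, and the factor $p^aa!$ from the rescaling. All we need to know about $\lambda$ is that $v_p(\lambda)\leq 3r$.

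\subsection{Syntomic-\'etale complexes}
The period map is functorial in the log-scheme, so the period map of $X$ is $\alpha^\times\iota$. The complex $\se'_n(r)$ on $X_{\eet}$ is obtained by gluing along it. Thus $i^*\se'_n(r)=\sss'_n(r)$, and there is a morphism
$$
\alpha:\se'_n(r)\to\R j_*\Z/p^n(r)
$$
which is a quasi-isomorphism over $X_K$ and satisfies $i^*\alpha=\alpha^\times\iota$.

From now on we work in the Nisnevich topology. We abbreviate
$$
\se=\se'_n(r)_{\Nis},\qquad \sss=\sss'_n(r)_{X,\Nis},\qquad \sss^\times=\sss'_n(r)_{X^\times,\Nis},\qquad c=4c_0 .
$$
Stalks are indexed by the henselian local rings $R$ of \'etale $X$-schemes. The stalk of $\R\varepsilon_*\mathcal F$ at $R$ is the cohomology of the Galois group $\Gamma$ of the residue field with coefficients in the geometric stalk of $\mathcal F$. In particular $\R\varepsilon_*$ commutes with $i^*$, and $i^*\se=\sss$.

\begin{corollary}\label{CNNis}
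The map $\alpha^\times:\sss^\times\to i^*\sn$ is a $p^c$-quasi-isomorphism.
\end{corollary}
\begin{proof}
At a point of characteristic $p$ the group $\Gamma$ has $p$-cohomological dimension at most $1$. So on both sides the $q$-th cohomology of the stalk is an extension of $H^0(\Gamma,\sh^q)$ by $H^1(\Gamma,\sh^{q-1})$, where $\sh^*$ is the cohomology of the geometric stalk. A $p^{c_0}$-isomorphism $f$ of $\Gamma$-modules admits a map $g$ in the opposite direction with $fg=p^{2c_0}$ and $gf=p^{2c_0}$. It therefore induces $p^{2c_0}$-isomorphisms on $H^0$ and $H^1$, and the snake lemma concludes.
\end{proof}

\section{Syntomic cohomology and motivic cohomology}\label{sec3}
We use the following facts about Bloch's complex \cite{Bl} and Milnor $K$-theory.
\begin{itemize}
\item[(M1)] Let $Y$ be smooth over $\so_K$. The complex $\Z/p^n(r)_{\M}$ has no cohomology sheaves in degrees $>r$, and its Zariski and Nisnevich hypercohomology agree \cite[Corollary 4.4, Proposition 3.6]{GD}. If $u:Z\to Y$ is a divisor that is smooth over $\so_K$ or over $k$, with open complement $v$, there is a distinguished triangle \cite[Theorem 1.7]{Le}
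$$
\Z/p^n(r)_{\M}\to\R v_*\Z/p^n(r)_{\M}\to u_*\Z/p^n(r-1)_{\M}[-1].
$$
\item[(M2)] For $Y$ smooth over $K$, the cycle class map $H^q_{\M}(Y,\Z/p^n(r))\to H^q_{\eet}(Y,\Z/p^n(r))$ is bijective for $q\leq r$. For a field $L$ of characteristic zero, the Galois symbol $h:K^M_r(L)/p^n\to H^r_{\eet}(L,\Z/p^n(r))$ is bijective \cite{Vo,SV,GL2}.
\item[(M3)] For $Y$ smooth and connected over $k$, the group $H^q_{\M}(Y,\Z/p^n(s))$ vanishes for $q<s$. For $q=s$ it injects into $H^s_{\M}(k(Y),\Z/p^n(s))$ \cite[Theorem 8.3]{GL}.
\item[(M4)] For every field $L$ one has $H^r_{\M}(L,\Z/p^n(r))=K^M_r(L)/p^n$ \cite{NS,To}. Up to sign, this identifies the \'etale cycle class with $h$, and the boundary map of a discrete valuation with the tame symbol (\cite[Lemma 3.2]{GL} and the proof of \cite[Theorem 1.3]{GD}).
\item[(M5)] For a field $\kappa$ of characteristic $p$, the map $\dlog:K^M_s(\kappa)/p\to\Omega^s_\kappa$ is injective (Bloch-Gabber-Kato, \cite[Theorem 2.1]{BK}).
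\end{itemize}

Put $\sm=\R j'_*\Z/p^n(r)_{\M}$. Let $R$ be a henselian local ring of an \'etale $X$-scheme at a point of the special fiber. Then $R_{(\varpi)}$ is a discrete valuation ring. Call its fraction field $L$; its residue field $\kappa$ is the fraction field of $R_0$. Restriction to $L$ and the tame symbol define
$$
\partial:H^r(\sn_R)\to H^r_{\eet}(L,\Z/p^n(r))\simeq K^M_r(L)/p^n\to K^M_s(\kappa)/p^n .
$$
Recall that $K^M_r(L)$ is generated by the symbols $\{u_1,\dots,u_r\}$ and $\{\varpi,u_2,\dots,u_r\}$, where the $u_l$ are units of the valuation ring. The tame symbol sends them to $0$ and to $\{\bar u_2,\dots,\bar u_r\}$, respectively. The next lemma is the usual consequence of localization, as in \cite{GD}.

\begin{lemma}\label{motivic}
The complex $\sm$ has no cohomology in degrees $>r$, so the \'etale cycle class defines a morphism $\cl^{\eet}_r:\sm\to\sn$. This is a quasi-isomorphism over $X_K$. For $R$ as above it identifies $H^q(\sm_R)$ with $H^q(\sn_R)$ if $q<r$, and with $\ker\partial$ if $q=r$.
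\end{lemma}
\begin{proof}
For the first claim use induction on the number of components of $D$, for all $X$ and $r$ at once. If $D$ is empty, apply (M1). Otherwise let $D_1$ be a component and $D'$ the union of the others. With the evident notation, (M1) gives a triangle
$$
\sm(r)_{X,D'}\to\sm(r)_{X,D}\to\sm(r-1)_{D_1,D_1\cap D'}[-1],
$$
whose outer terms lie in degrees $\leq r$.

The second claim is (M2). For the third, let $V$ be \'etale over $X$ with connected special fiber, and let $U=V_{\rm tr}$. Omitting $\Z/p^n$ from the notation, we have the exact sequence
$$
H^{q-2}_{\M}(U_0,s)\to H^q_{\M}(U,r)\to H^q_{\M}(U_K,r)\to H^{q-1}_{\M}(U_0,s).
$$
Let $q\leq r$. The third term is \'etale cohomology by (M2). By (M3), the first term vanishes, and the last one vanishes if $q<r$ and injects into $K^M_s(k(U_0))/p^n$ if $q=r$. Now use (M4) and pass to the colimit over the neighborhoods $V$ that define $R$.
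\end{proof}

\subsection{Syntomic cohomology and de Rham cohomology of the special fiber}
In this subsection $R$ is any ring as in \S\ref{forms}. We put
$$
H^q_n(R_0)=H^q(\Omega^\bullet_A/p^n).
$$

\begin{lemma}\label{dR}
\begin{enumerate}
\item If $R\to R'$ is a map of such algebras and $R_0\to R'_0$ is injective, then $H^q_n(R_0)\to H^q_n(R'_0)$ is injective.
\item For $q<s$, the endomorphism $p^s-\varphi$ of $H^q_n(R_0)$ is a $p^s$-isomorphism.
\item If $R_0=\kappa$ is a field, there is an injective homomorphism
$$
\dlog:K^M_s(\kappa)/p^n\to H^s_n(\kappa),\qquad
\{f_1,\dots,f_s\}\mapsto\dlog\tilde f_1\wedge\dots\wedge\dlog\tilde f_s,
$$
where $\tilde f_l\in A$ is any lifting of $f_l$.
\end{enumerate}
\end{lemma}
\begin{proof}
The complex $\Omega^\bullet_A$ is the Koszul complex of the derivations $\theta_l=x_l\,\partial/\partial x_l$. For $m\geq1$ the map
\begin{equation}\label{decomp}
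\bigoplus_{\nu\in\{0,\dots,p^m-1\}^d}A\to A,\qquad (f_\nu)\mapsto\sum_\nu\varphi^m(f_\nu)x^\nu,
\end{equation}
is bijective modulo $p$, because the $x_l$ form a $p$-basis of $R_0$. Hence it is bijective. On the summand indexed by $\nu$, the derivation $\theta_l$ becomes $p^m\theta_l+\nu_l$.

(1) Take $m=n$. We find that $\Omega^\bullet_A/p^n\simeq A\otimes_{\Z}J^\bullet$, functorially in $A$, where $J^\bullet$ is the sum over $\nu$ of the Koszul complexes of $\nu_1,\dots,\nu_d$ on $\Z/p^n$. As $A$ is flat, $H^q_n(R_0)\simeq A\otimes H^q(J^\bullet)$. This is a sum of groups $A/p^t$, and $A/p^t\to A'/p^t$ is injective by induction on $t$.

(2) Take $m=1$. The summands of $\Omega^\bullet_A$ with $\nu\neq0$ are contractible, since on each of them some $p\theta_l+\nu_l$ is invertible. On $\Omega^q_A$ write $\varphi=p^qF$. Then $F$ is a bijection onto the summand $\nu=0$. Let $\psi$ be its inverse on that summand and zero on the others. Thus $\psi F=1$, and $F\psi$ is a map of complexes that induces the identity on $H^*_n(R_0)$. From $dF=pFd$ we get
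\begin{equation}\label{psi}
\psi d=p\,d\psi .
\end{equation}
Hence the maps $\Psi=p^{s-q}\psi$ on $\Omega^q_A$, $q\leq s$, commute with $d$. For $q<s$ they act on $H^q_n(R_0)$, and $\Psi^n=0$ there because $\Psi$ is divisible by $p$ on $\Omega^q_A$. On this group
$$
\Psi(p^s-\varphi)=(p^s-\varphi)\Psi=p^s(\Psi-1),
$$
and $\Psi-1$ is invertible. The claim follows.

(3) The class does not depend on the liftings, since $\dlog(1+pg)$ is the differential of $\log(1+pg)\in A$. The Steinberg relation holds because $1-\tilde f$ lifts $1-f$. So the map is well defined.

Let $y\in K^M_s(\kappa)$ map to zero in $H^s_n(\kappa)$. By induction on $n$ we can write $y=p^{n-1}z$. Let $\omega\in\Omega^s_A$ be a sum of logarithmic forms representing $\dlog z$. Then $p^{n-1}\omega\equiv d\eta$ modulo $p^n$ for some $\eta$. By \eqref{psi} we have $\psi^nd\eta=p^nd\psi^n\eta$, so $\psi^n\omega\equiv0$ modulo $p$. On $\Omega^\bullet_A/p=\Omega^\bullet_\kappa$ the map $F$ induces the inverse Cartier isomorphism, while $\psi$ kills exact forms and $\psi F=1$. So $\psi$ acts on closed forms modulo $p$ as the Cartier operator, which fixes logarithmic forms. Therefore $\omega\equiv0$ modulo $p$, and $z$ is divisible by $p$ by (M5).
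\end{proof}

Write a form in $\Omega^\bullet_{P^\times}$ as $\omega_0+\dlog T\wedge\omega_1$ with $\omega_0,\omega_1\in\Omega^\bullet_A\otimes_WP$. Its \emph{residue} is the value of $\omega_1$ at $T=0$. Taking the residue of the first component of a cocycle defines
$$
\res:H^r(\Syn^\times(R)/p^n)\to H^s_n(R_0).
$$
Since $dT=T\dlog T$, we have $\res\circ\iota=0$.

\begin{proposition}\label{syntomic}
Consider the map $\iota:H^q(\Syn(R)/p^n)\to H^q(\Syn^\times(R)/p^n)$. For $q<r$ it is a $p^{4r}$-isomorphism. For $q=r$ its kernel is killed by $p^{4r}$ and its image contains $p^{3r}\ker(\res)$.
\end{proposition}
\begin{proof}
Let $C=\Syn^\times(R)/\Syn(R)$ and $C_n=C\otimes^{\mathbf L}\Z/p^n$. Taking the coefficient of $\dlog T$, and using $\varphi(\dlog T)=p\dlog T$, we find
$$
C=\big[G^\bullet\xrightarrow{p^r-p\varphi}\Omega^\bullet_A\otimes_WP/TP\big][-1],\qquad
G^q=\Omega^q_A\otimes_W(\Fil^{s-q}P/T\Fil^{s-q}P).
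$$
Setting $T=0$ maps $C$ to
$$
B=\big[\Omega^\bullet_A\xrightarrow{p^r-p\varphi}\Omega^\bullet_A\big][-1].
$$
We claim that $C_n\to B/p^n$ is a $p^{2r}$-quasi-isomorphism.

First we remove the filtration. For $t\geq 0$ the ring $P/\Fil^tP$ embeds in $W[1/p][T]/E^t$, where $T$ is a unit. So $\Fil^tP/T\Fil^tP\to P/TP$ is injective. Its image contains $E(0)^t$, which is $p^t$ times a unit. Hence $C$ is a subcomplex of
$$
C'=\big[\Omega^\bullet_A\otimes_WP/TP\xrightarrow{p^r-p\varphi}\Omega^\bullet_A\otimes_WP/TP\big][-1],
$$
and $p^r$ kills $C'/C$.

Next, write $P/TP=W\oplus I$, where $I$ is spanned by the classes of $T^m/\lfloor m/e\rfloor!$ for $m\geq1$. Frobenius multiplies such an element by $T^{(p-1)m}$, so it vanishes on $I$. Thus
$$
C'=B\oplus\big[\Omega^\bullet_A\otimes_WI\xrightarrow{\,p^r\,}\Omega^\bullet_A\otimes_WI\big][-1],
$$
and $p^r$ is homotopic to zero on the second summand. So the cones of $C\to C'$ and $C'\to B$ are killed by $p^r$ in the derived category. This survives $\otimes^{\mathbf L}\Z/p^n$, and the claim follows.

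Now put $\delta=p^r-p\varphi$ and consider the exact sequence
$$
0\to\coker\big(\delta\mid H^{q-2}_n(R_0)\big)\to H^q(B/p^n)\to\ker\big(\delta\mid H^{q-1}_n(R_0)\big)\to0 .
$$
By Lemma~\ref{dR}(2), $\delta$ is a $p^r$-isomorphism in degrees $<s$. So $p^{2r}$ kills $H^q(B/p^n)$ for $q<r$, and $p^r$ kills the kernel of $H^r(B/p^n)\to H^s_n(R_0)$. By the claim, $p^{4r}$ kills $H^q(C_n)$ for $q<r$, and $p^{3r}$ kills the kernel of $H^r(C_n)\to H^s_n(R_0)$. The map $\res$ is the composite of this last map with $H^r(\Syn^\times(R)/p^n)\to H^r(C_n)$. Since $C_n$ is the cone of $\iota$, the long exact sequence finishes the proof.
\end{proof}

\subsection{The cycle class map}
Let $R$, $L$ and $\kappa$ be as in Lemma~\ref{motivic}, and choose a chart around the closed point of $\Spec R$. In degrees $\leq r$, the cohomology of $\sss_R$ and $\sss^\times_R$ is that of $\Syn(R)/p^n$ and $\Syn^\times(R)/p^n$.

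\begin{proposition}\label{key}
For $z\in H^r(\sss^\times_R)$, one has $p^c\lambda\res(z)=0$ if and only if $p^c\partial(\alpha^\times z)=0$.
\end{proposition}
\begin{proof}
For $r=0$ both maps have zero target, so let $r\geq1$. Let $\overline R$ be a strict henselization of $R_{(\varpi)}$, with fraction field $\overline L$ and residue field $\overline\kappa$. By parts (1) and (3) of Lemma~\ref{dR}, both $H^s_n(R_0)$ and $K^M_s(\kappa)/p^n$ inject into $H^s_n(\overline\kappa)$. It is therefore enough to prove that
\begin{equation}\label{reciprocity}
p^c\lambda\res(z)=p^c\dlog\partial(\alpha^\times z)\quad\text{in }H^s_n(\overline\kappa).
\end{equation}
All the maps involved are compatible with $R\to\overline R$, so we may replace $z$ by its image in $H^r(\Syn^\times(\overline R)/p^n)$.

By (M2) we can write $\alpha^\times z=h(y)$, where $y$ is a $\Z$-linear combination of tensors $u_1\otimes\dots\otimes u_r$ and $\varpi\otimes u_2\otimes\dots\otimes u_r$ with $u_l\in\overline R{}^*$. By \eqref{lambda}, the class $\lambda z-\sigma(y)$ lies in the kernel of $\alpha^\times$. By Theorem~\ref{CN} it is killed by $p^c$. So \eqref{reciprocity} follows once we check that $\res\sigma(y)=\dlog\partial h(y)$.

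We use the cocycles of \S\ref{symbols}. The forms $\dlog\tilde u_l$ have no pole along $T=0$. Hence both sides vanish on tensors of the first kind, and
$$
\res\sigma(\varpi\otimes u_2\otimes\dots\otimes u_r)=\dlog\tilde u_2(0)\wedge\dots\wedge\dlog\tilde u_r(0).
$$
The substitutions $T=0$ and $T=\varpi$ induce the same map $P\to k$, because $E(0)^m/m!\in pW$ for $m\geq1$. So $\tilde u_l(0)$ lifts $\bar u_l$, and the right-hand side is $\dlog\{\bar u_2,\dots,\bar u_r\}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{(a) Construction of $\rho$.}
By Lemma~\ref{motivic} we have a distinguished triangle
$$
\sm\xrightarrow{\cl^{\eet}_r}\sn\to\sq[-r],\qquad \sq=\sh^r(\sn)/\sh^r(\sm).
$$
The sheaf $\sq$ is supported on $X_0$, and its stalk at $R$ is the image of $\partial$. Since $\se$ lies in degrees $\leq r$,
$$
\Hom(\se,\sq[-r-1])=0,\qquad\Hom(\se,\sq[-r])=\Hom(\sh^r(\se),\sq).
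$$
So $p^c\alpha$ has at most one lifting to $\sm$, and it has one if $p^c\partial\alpha^\times\iota$ vanishes on $H^r(\sss_R)$ for all $R$. This holds by Proposition~\ref{key}, because $\res\circ\iota=0$. Call the lifting $\rho$. Uniqueness of liftings holds for any source in degrees $\leq r$, in particular for pullbacks of $\se$. Hence $\rho$ is natural.

\emph{(b) The map $\rho$ is a $p^N$-quasi-isomorphism for $N=3c+6r$.}
Over $X_K$ it is $p^c$ times a quasi-isomorphism. At a point of the special fiber, view $H^q(\sm_R)$ as a subgroup of $H^q(\sn_R)$; then $\rho$ induces $p^c\alpha^\times\iota$. By Corollary~\ref{CNNis} and Proposition~\ref{syntomic}, $p^{2c+4r}$ kills its kernel for $q\leq r$ and its cokernel for $q<r$.

It remains to bound the cokernel for $q=r$. Let $m\in H^r(\sm_R)=\ker\partial$. By Corollary~\ref{CNNis} we have $p^cm=\alpha^\times z$ for some $z$. By Proposition~\ref{key}, $p^c\lambda z$ has residue zero. By Proposition~\ref{syntomic}, $p^{c+3r}\lambda z=\iota w$ for some $w$. Then $\rho(w)=p^{3c+3r}\lambda m$, and $v_p(\lambda)\leq3r$.

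\emph{(c) Inversion of $\rho$.}
The cone $Z$ of $\rho$ has cohomology only in degrees $-1,\dots,r$, and $p^{2N}$ kills each cohomology sheaf. By induction on the truncations, $p^b$ kills the identity of $Z$ for $b=2N(r+2)$. Hence there is a morphism $g:\sm\to\se$ with $\rho g=p^b$. Two morphisms into $\se$ that have the same composite with $\rho$ differ by a morphism factoring through $Z[-1]$, so they agree after multiplication by $p^b$. It follows that $p^bg$ is independent of the choice of $g$, that it is natural, and that $p^bg\rho=p^{2b}$.

Set $\cl^{\synt}_r=p^{b+c}g$. Both its composites with $\rho$ equal $p^{2b+c}$, so it is a $p^{2b+c}$-quasi-isomorphism. Moreover
$$
\alpha\circ\cl^{\synt}_r=p^b\cl^{\eet}_r\circ\rho\circ g=p^{2b}\cl^{\eet}_r .
$$
We can thus take $N_1=2b+c$ and $N_2=2b$. The statements on $X_0$ follow by applying the exact functor $i^*$, since $i^*\se=\sss$.
\end{proof}

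\begin{proof}[Proof of Corollary~\ref{rational}]
The constant $c$ does not depend on $n$, so step (a) applies verbatim in the derived category of inverse systems indexed by $n$. At each level the cone of $\R\Gamma(X_{\Nis},\rho)$ is killed by $p^b$. By the Milnor sequence, the map on homotopy limits is a $p^{2b}$-quasi-isomorphism. The truncation in the definition of $\se$ does not affect hypercohomology in degrees $\leq r$. So $p^c\rho^{-1}$ is the required rational isomorphism. If $X$ is proper, then $\R\Gamma(X_{\eet},\se'_n(r))=\R\Gamma(X_{0,\eet},\sss'_n(r))$ by proper base change.
\end{proof}

\end{document}
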